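\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\MX}{\mathcal{M}_X}
\newcommand{\sumX}{\big(\sum X\big)_p}
\newcommand{\sumY}{\big(\sum Y\big)_p}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\tS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}{\LARGE Commutators on spaces with a Pe\l czy\'nski decomposition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every $1\le p\le\infty$ and for $p=0$ there is a Banach space $X\simeq\sumX$ such that $\op(X)$ has a largest ideal and this ideal contains a non-commutator. This disproves a conjecture of Dosev and Johnson. Their classification of the commutators on $\ell_\infty$ does extend to the spaces $\op(\ell_q)$, $1<q<\infty$, and to all infinite dimensional separable $C(K)$ spaces.
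\end{abstract}

\section{Introduction}
An element of a Banach algebra is called a commutator if it can be written as
$$[A,B]=AB-BA.$$
Wintner (\cite{W}) showed that the unit is never a commutator. By passing to a quotient, it follows that an operator $\lambda I+K$ on a Banach space $X$ is not a commutator if $\lambda\ne0$ and $K$ lies in a proper ideal of $\op(X)$. On many classical spaces there is no other obstruction. This was proved for $\ell_2$ by Brown and Pearcy (\cite{BP}), for $\ell_p$, $1<p<\infty$, and $c_0$ by Apostol (\cite{A1}, \cite{A2}), for $\ell_1$ by Dosev (\cite{D}), and for $\ell_\infty$ by Dosev and Johnson (\cite{DJ}). A space with $X\simeq\sumX$ for some $1\le p\le\infty$ or $p=0$ is said to have a Pe\l czy\'nski decomposition, and \cite{DJ} proposes the following.

\medskip\noindent
\textbf{Conjecture.} If $X$ has a Pe\l czy\'nski decomposition and $\mathcal M$ is the largest ideal of $\op(X)$, then the non-commutators on $X$ are exactly the operators in $(\C\setminus\{0\})I+\mathcal M$.

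\medskip\noindent
The conjecture consists of two assertions:
\begin{itemize}
\item[(A)] All operators in $\mathcal M$ are commutators.
\item[(B)] All operators outside $\C I+\mathcal M$ are commutators.
\end{itemize}
Both have since been verified for $L_p$, $1\le p<\infty$ (\cite{DJS}), for $(\sum\ell_q)_p$, $1\le p,q<\infty$ (\cite{CJZ}, \cite{Z}), and for the Schatten classes (see \cite{HSY}, where the trace class is settled and the conjecture is restated). In all these cases the largest ideal is
$$\MX=\{T\in\op(X): I_X\ne ATB\text{ for all }A,B\in\op(X)\}.$$
It was observed in \cite{DJS} that a space of Tarbard (\cite{T}) carries non-commutators which Wintner's theorem does not explain, but that space has no Pe\l czy\'nski decomposition.

Our main result, Theorem \ref{main}, is that the conjecture is false for every $p$. We construct $X\simeq\sumX$ such that $\MX$ is the largest ideal and contains a quasinilpotent non-commutator. The space is separable if $p\ne\infty$ and reflexive if $1<p<\infty$. The obstruction is a quantitative form of the Kleinecke--Shirokov theorem (\cite{K}, \cite{S}).

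We also show that much of the conjecture survives. Assertion (B) holds for every space with a Pe\l czy\'nski decomposition for which $\MX$ is an ideal (Theorem \ref{partB}). Both assertions hold for $\ell_p$-sums of finite dimensional spaces that satisfy a uniform version of this hypothesis (Theorem \ref{findim}). This contains the main theorem of \cite{DJ} and applies to $\op(\ell_q)$, $1<q<\infty$. Both also hold for $C(K)$ whenever $K$ is an infinite compact metric space (Theorem \ref{CK}). Commutators on $C(K)$ were studied earlier by Apostol and by Dosev (\cite{D2}), and we claim no priority for $K=[0,1]$. We know of no earlier classification for all $K$.

\section{Notation and basic results}
Scalars are complex, $X$ is infinite dimensional, and ideals are closed, two-sided and proper. The summands of $\sumY$ are indexed by $k=0,1,\dots$, and $p=0$ refers to the $c_0$-sum. We write $P_k$ for the projection onto the $k$-th summand and $Q_n=I-P_0-\dots-P_{n-1}$. If $VU=I$, we call $VTU$ a \emph{compression} of $T$.

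The space $X$ has the \emph{primary factorization property} (PFP) if for each $T\in\op(X)$ the identity factors through $T$ or through $I-T$. This holds if and only if $\MX$ is an ideal, and then $\MX$ is the largest ideal (\cite[Section 5]{DJ}). If the two factors can always be chosen with product of norms at most a fixed constant $C$, then $X$ has the \emph{uniform} PFP (see \cite{AK}).

The first lemma is the computation behind the Kleinecke--Shirokov theorem.

\begin{lemma}\label{KS}
If $t=[a,b]$ is central in a Banach algebra, then $m!\,\|t^m\|\le(2\|a\|\|b\|)^m$ for all $m\ge1$.
\end{lemma}
\begin{proof}
The derivation $\delta=[a,\cdot\,]$ satisfies $\delta b=t$ and $\delta^2b=0$. By the Leibniz rule, $\delta^m(b^m)=m!\,t^m$.
\end{proof}

\begin{lemma}\label{small}
Suppose that $X$ has the uniform PFP with constant $C$. For $S\in\MX$ and $\eps>0$ there are $U,V\in\op(X)$ of norm at most $C$ with $VU=I$ and $\|VSU\|<\eps$.
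\end{lemma}
\begin{proof}
Let $\tau>0$. Since $\tau S\in\MX$, we have $V_1(I-\tau S)U_1=I$ with $\|U_1\|,\|V_1\|\le\sqrt C$. The operator $K=V_1U_1-I=\tau V_1SU_1$ belongs to $\MX$ and has norm at most $C+1$. Hence $V_2(I+K)U_2=I$ with $\|U_2\|,\|V_2\|\le\sqrt C$. For $U=U_1U_2$ and $V=V_2V_1$ we get $VU=I$ and $\|VSU\|\le C(C+1)/\tau$.
\end{proof}

\section{Commutators on $\sumY$}
Apostol, Dosev and Johnson solve the equation $T=[L,B]$ for the left shift $L$. We do the same with a weighted shift. The gain is that only compressions of $T$ have to be small, rather than restrictions. On Hilbert space, compressions were used for this purpose by Anderson and Stampfli (\cite{AS}).

Put $w_k=(k+1)^2$ and define operators on $\sumY$ by
$$
Ly=\Big(\frac{w_0}{w_1}y_1,\frac{w_1}{w_2}y_2,\dots\Big),\qquad
Ry=\Big(0,\frac{w_1}{w_0}y_0,\frac{w_2}{w_1}y_1,\dots\Big).
$$
Then $LR=I$, $RL=I-P_0$, $\|L\|\le1$ and $\|R^n\|\le w_n$.

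\begin{lemma}\label{shift}
If $T\in\op\big(\sumY\big)$ and $\sum_nw_n\|Q_nTQ_n\|<\infty$, then $T=[L,B]$ for some operator $B$.
\end{lemma}
\begin{proof}
Since $L^n=L^nQ_n$ and $R^n=Q_nR^n$, the series $S=\sum_{n\ge0}L^nTR^n$ converges in norm, and
$$T=S-LSR=SP_0-[L,SR].$$
It remains to treat $SP_0$. Write $S(y,0,0,\dots)=(S_ky)_{k\ge0}$ and define
$$(Gy)_m=\sum_{k+n=m}\frac{w_m}{w_kw_n}S_ky_n .$$
From $w_{k+n}\le2(w_k+w_n)$ we obtain
$$\|(Gy)_m\|\le2\sum_{n\le m}\frac{\|S_{m-n}y_n\|}{w_n}+2\|S\|\sum_{k\le m}\frac{\|y_{m-k}\|}{w_k}.$$
For fixed $n$ and $k$, the sequences $(\|S_{m-n}y_n\|)_{m\ge n}$ and $(\|S\|\|y_{m-k}\|)_{m\ge k}$ have norm at most $\|S\|\|y\|$ in $\ell_p$ (in $c_0$ if $p=0$). As $\sum1/w_n<\infty$, the map $G$ is a bounded operator on $\sumY$. The sum for $(RGLy)_m$ is the sum for $(Gy)_m$ without the term $n=0$, which is $S_my_0$. Therefore $[L,RG]=G-RGL=SP_0$.
\end{proof}

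\begin{definition}
Let $X\simeq Z=\sumX$. An operator $T\in\op(X)$ is negligible if there are $U\colon Z\to X$ and $V\colon X\to Z$ with $VU=I_Z$ and $\|Q_nVTUQ_n\|\to0$.
\end{definition}

\begin{theorem}\label{negl}
If $X\simeq\sumX$, then every negligible operator on $X$ is a commutator.
\end{theorem}
\begin{proof}
Keeping only a subsequence of the summands, we may assume that $\|Q_nVTUQ_n\|\le2^{-n}$. We have $X=\ker(Q_1V)\oplus UQ_1Z$ and
$$\ker(Q_1V)\simeq\ker V\oplus X\simeq\ker V\oplus Z\simeq X.$$
So there is an onto isomorphism $\Phi\colon Z\to X$ with $\Phi Q_1=UQ_1$ and $Q_1\Phi^{-1}=Q_1V$. Lemma \ref{shift} applies to $\Phi^{-1}T\Phi$.
\end{proof}

We can now prove (B).

\begin{theorem}\label{partB}
Suppose that $X\simeq\sumX$ and that $\MX$ is an ideal. Every $T\notin\C I+\MX$ is negligible, and hence is a commutator.
\end{theorem}
\begin{proof}
Take $\lambda$ in the spectrum of $T+\MX$ in $\op(X)/\MX$. The identity factors through $T-\lambda I$. If $T+\MX$ were central, this would make $T-\lambda I$ invertible modulo $\MX$. Thus $T+\MX$ is not central.

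Since $X\simeq X\oplus X$, the algebra $\op(X)$ is generated by projections. Indeed, it is generated by the $2\times2$ matrices whose only nonzero entry is off the diagonal, and each of these is a difference of two projections. So for some projection $P$,
$$PT(I-P)-(I-P)TP=[P,T]\notin\MX .$$
Replacing $P$ by $I-P$ if necessary, we find $A,B$ with $APT(I-P)B=I$. Let $F=AP$ and $U=(I-P)B$, so that $FU=0$ and $FTU=I$. Then $V=FT-FT^2UF$ satisfies $VU=I$ and $VTU=0$. Composing $U$ and $V$ with an isomorphism between $X$ and $\sumX$ shows that $T$ is negligible.
\end{proof}

\section{Operators on some classical spaces}
Let $X$ have a Pe\l czy\'nski decomposition and the PFP. By Theorems \ref{negl} and \ref{partB}, the conjecture holds for $X$ as soon as every operator in $\MX$ is negligible.

\begin{theorem}\label{findim}
Let $1\le p\le\infty$ or $p=0$, and let $X=(\sum F_n)_p$ with each $F_n$ finite dimensional. Assume that $X\simeq\sumX$ and that $X$ has the uniform PFP. Then $T\in\op(X)$ is a commutator if and only if $T-\lambda I\notin\MX$ for all $\lambda\ne0$.
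\end{theorem}
\begin{proof}
Let $T\in\MX$ and regard it as an operator on $Z=\sumX$. List the finite dimensional summands of $Z$ as $G_1,G_2,\dots$, with injections $\iota_a$ and projections $\rho_a$. Call a set of indices \emph{rich} if for every $n$ it contains infinitely many $a$ with $G_a=F_n$.

We choose rich sets $\N=A_0\supset A_1\supset\cdots$ and maps $u_j\colon G_j\to Z$ and $v_j\colon Z\to G_j$ by induction. At step $j$, consider the indices $a\in A_{j-1}$ with $G_a=G_j$. For $i<j$ the operators $\rho_aTu_i$ and $v_iT\iota_a$ stay in bounded subsets of finite dimensional spaces. Hence there are three distinct such indices $a,b,c$ for which $u_j=\iota_a-\iota_b$ and $v_j=\rho_a-\rho_c$ satisfy
$$\|v_jTu_i\|\le4^{-j},\qquad\|v_iTu_j\|\le4^{-j}\qquad(i<j).$$
Put $A_j=A_{j-1}\setminus\{a,b,c\}$. If $p=\infty$, we shrink $A_j$ so that $v_jT$ has norm at most $2^{-j}$ on the vectors supported in $A_j$. To do so, split $A_j$ into infinitely many rich sets. The norms of the restrictions of a functional to the corresponding subspaces are summable, and $v_jT$ has finite rank, so one of these sets will do.

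The maps $U(y_j)=\sum u_jy_j$ (summed coordinatewise) and $Vy=(v_jy)$ have norm at most $2$ on $Z$, and $VU=I$. Write $VTU=D+N$ with $D=\bigoplus_jv_jTu_j$. If $p\ne\infty$, the norms of the entries of $N$ are summable. If $p=\infty$, the $j$-th row of $N$ has norm at most $j4^{-j}+2^{1-j}$. In both cases $N$ is compact and $\|Q_nN\|\to0$.

Now group the blocks of $D$ as $D=\bigoplus_kD_k$ on $\sumX$. Each $D_k$ is a compact perturbation of a compression of $T$, so $D_k\in\MX$. Lemma \ref{small} gives uniformly bounded $U_k,V_k$ with $V_kU_k=I$ and $\|V_kD_kU_k\|\to0$. The operators $U(\bigoplus U_k)$ and $(\bigoplus V_k)V$ show that $T$ is negligible.
\end{proof}

For $X=\ell_\infty$ this is the main theorem of \cite{DJ}. It also covers the noncommutative analogues of $\ell_\infty$.

\begin{corollary}
The conjecture holds for the Banach space $X=\op(\ell_q)$, $1<q<\infty$.
\end{corollary}
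\begin{proof}
The space $X$ is isomorphic to $(\sum_n\op(\ell_q^n))_\infty$ (\cite{AF}) and has the uniform PFP (\cite{Bl} for $q=2$, \cite{AK} in general). Since $\op(\ell_q^n)$ is $1$-complemented in $\op(\ell_q^m)$ for $m\ge n$, the space $(\sum X)_\infty$ embeds complementably in $X$. By Pe\l czy\'nski's decomposition method, the two spaces are isomorphic.
\end{proof}

For $C(K)$ we use the usual description by trees, and a diagonalization in the spirit of \cite{AB}. Given a countable rooted tree $\tT$, let $X_\tT$ be the completion of the span of vectors $e_t$, indexed by the nodes other than the root, under
$$\Big\|\sum x_se_s\Big\|=\sup_t\Big|\sum_{s\preceq t}x_s\Big|.$$
We need $\tT=\N^{<\omega}$ and the \emph{regular} trees. These are the trees without infinite branches in which every node $t$ is either a leaf (of rank $0$) or has infinitely many children $s$, with $\operatorname{rank}t=\sup(\operatorname{rank}s+1)$ along every infinite set of children.

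Identify $e_t$ with the indicator of the cone above $t$. Then $X_\tT$ is the space of continuous functions, vanishing at the root, on the compact space of nodes and infinite branches. This compact space is the Cantor set if $\tT=\N^{<\omega}$, and is $[0,\omega^\gamma]$ if $\tT$ is regular of rank $\gamma\ge1$. We use the following standard facts (see \cite{R} for the classification theorems).
\begin{itemize}
\item[(i)] If $K$ is an infinite compact metric space, then $C(K)$ is isomorphic to $c_0$ or to $X_\tT$, where $\tT$ is $\N^{<\omega}$ or is regular of rank $\gamma=\omega^\alpha$, $1\le\alpha<\omega_1$ (Milutin; Bessaga and Pe\l czy\'nski).
\item[(ii)] For such $\tT$, the space $(\sum X_{\tS_n})_0$ is isometric to $X_\tT$ if all $\tS_n$ are copies of $\tT=\N^{<\omega}$, or if they are regular with ranks less than $\gamma$ and tending to $\gamma$ (Brouwer; Mazurkiewicz and Sierpi\'nski). In particular $X_\tT\simeq(\sum X_\tT)_0$.
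\item[(iii)] If $\tS$ is a connected subtree with root $u$, then $X_\tS\subset X_\tT$ isometrically, and the coordinate projection $f\mapsto(f-f(u))_{|\tS}$ has norm at most $2$. Subtrees lying above distinct children of the root span a $c_0$-sum, again $2$-complemented.
\end{itemize}

\begin{theorem}\label{CK}
Let $X=C(K)$, where $K$ is an infinite compact metric space. Then $\MX$ is the largest ideal in $\op(X)$, and $T$ is a commutator if and only if $T-\lambda I\notin\MX$ for all $\lambda\ne0$.
\end{theorem}
\begin{proof}
The case of $c_0$ is in \cite{A2}, so let $X=X_\tT$ as in (i). We show that for every $T\in\op(X)$ some $T-\lambda I$ is negligible. This suffices. Indeed, $P_kVTUP_k$ then tends to $\lambda I_X$ in norm, so the identity factors through $T$ if $\lambda\ne0$ and through $I-T$ if $\lambda\ne1$. Thus $X$ has the PFP, and $\lambda=0$ when $T\in\MX$.

As $t$ runs through the children of a node, $e_t\to0$ weakly and the coordinate functionals $e_t^*$ tend to $0$ weak$^*$. Choosing nodes one at a time, we find a subtree on which $\sum_{s\ne t}|e_s^*Te_t|<\infty$, and which keeps the root and infinitely many children of each of its nodes that is not a leaf of $\tT$. This subtree is of the same kind and has the same ranks. After compressing, we may therefore assume that $T=D+N$, with $N$ compact and $De_t=d_te_t$.

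For consecutive nodes $t_1\prec\dots\prec t_n$ other than the root, call $\sum_{j<n}|d_{t_j}-d_{t_{j+1}}|$ the \emph{variation} of the path. With $\sigma_j=x_1+\dots+x_j$ we have
$$\sum_{j\le n}d_{t_j}x_j=\sum_{j<n}(d_{t_j}-d_{t_{j+1}})\sigma_j+d_{t_n}\sigma_n .$$
Consequently every path has variation at most $\|D\|$. Also, if all paths in a subtree $\tS$ with root $u$ have variation at most $\eps$, then $\|(D-d_uI)_{|X_\tS}\|\le2\eps$. Call such a subtree \emph{$\eps$-flat}.

Fix $\eps>0$ and an integer $m>\|D\|/\eps$. Let $\tT=\N^{<\omega}$. If the cone above $u$ is not $\eps$-flat, we move from $u$ along a path of variation greater than $\eps$. This cannot be done $m$ times in succession, so there is an $\eps$-flat cone above every child of the root.

Let $\tT$ be regular and $1\le\beta<\gamma$. Since $\beta m<\gamma$, all but finitely many children of the root lie below a node of rank $\beta m$. If $u$ has rank $\beta(j+1)$, the nodes $s\succeq u$ of rank at least $\beta j$ form a regular tree of rank $\beta$, whose leaves have rank $\beta j$ in $\tT$. If this tree is not $\eps$-flat, we move to one of its leaves along a path of variation greater than $\eps$. Again we must stop before $m$ moves, and we stop at an $\eps$-flat regular tree of rank $\beta$.

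In both cases we obtain $\eps_n$-flat subtrees $\tS_n$ as in (ii), with $\eps_n\to0$ and with roots $u_n$ above distinct children of the root. We may assume that $d_{u_n}\to\lambda$. Split $\N$ into infinitely many infinite sets. By (ii) and (iii), this identifies $(\sum X_{\tS_n})_0$ with a complemented copy of $(\sum X)_0$ on which $\|Q_k(D-\lambda I)Q_k\|\to0$. The same holds for the compression of $N$, by compactness. Thus $T-\lambda I$ is negligible.
\end{proof}

\section{A counterexample}
In view of Lemma \ref{KS}, we look for an operator that is central modulo some ideal and whose powers tend to zero too slowly. To make it central we use a device familiar from algebra (cf.\ \cite{Br}): the maps which preserve four suitable subspaces must commute with a given operator. We build four subspaces into the norm, each being visible at its own scales.

Let $H$ be the Hilbert space of formal power series $f=\sum_{j\ge0}f_jz^j$ with
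$$\|f\|^2=\sum_{j\ge0}\frac{|f_j|^2}{j!}<\infty .$$
Note that $\|z^m\|=1/\sqrt{m!}$ and $\|zf\|\le\|f\|$.

\begin{lemma}\label{algebra}
(a) $\|fg\|\le2\|f\|\|g\|$ for $f,g\in H$.\\
(b) If $h\in H$, $\|h\|\le C$ and $|h(0)|\ge1/2$, then $h$ is invertible in $H$, and $\|h^{-1}\|$ is bounded by a function of $C$.\\
(c) An operator $s$ on $H$ that commutes with multiplication by $z$ is multiplication by $s(1)$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality,
$$\frac{|(fg)_n|^2}{n!}\le\Big(\sum_k\binom nk^{-1}\Big)\sum_k\frac{|f_k|^2}{k!}\,\frac{|g_{n-k}|^2}{(n-k)!},$$
where $k$ may be restricted to the values with $f_kg_{n-k}\ne0$. We have $\sum_{k=0}^n\binom nk^{-1}\le4$, which gives (a).

We also have $\sum_{k=1}^{n-1}\binom nk^{-1}\le4/n$. If $f(0)=0$ and $g=f^{m-1}$, $m\ge2$, then only $n\ge m$ and $1\le k\le n-1$ occur. So $\|f^m\|\le2m^{-1/2}\|f\|\|f^{m-1}\|$, and hence $\|f^m\|\le(2\|f\|)^m/\sqrt{m!}$. The Neumann series for $f=1-h/h(0)$ gives (b). Part (c) follows from (a) and the density of the polynomials.
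\end{proof}

Let $E=H\oplus_2H$ and define $H$-linear maps $q_i\colon E\to H$, of norm at most $2$, by
$$q_1(f,g)=g,\qquad q_2(f,g)=f,\qquad q_3(f,g)=f-g,\qquad q_4(f,g)=g-zf .$$
Extend the sequence by $q_{m+4}=q_m$. Now fix $p$.
\begin{itemize}
\item If $p\ne\infty$, let $\Gamma=\N$ and let $\pi_\gamma$ be the orthogonal projection of $H$ onto the polynomials of degree less than $4^\gamma$.
\item If $p=\infty$, let $\Gamma=\omega_2$ and let $\pi_\gamma=I$.
\end{itemize}
We let $\pi_\gamma$ act on both coordinates of $E$ and put $E_\gamma=\pi_\gamma E$. In both cases
\begin{equation}\label{module}
\pi_\gamma(h\,\pi_\gamma f)=\pi_\gamma(hf)\qquad(h,f\in H).
\end{equation}
For $m\ge1$ put $a_m=2^{m^2}$, $n_m=2^{m^3}$ and $c_m=a_m/n_m$. Then $c_1=1$, $c_2=1/16$ and $\sum c_m<2$. Let $Y$ be the completion of the finitely supported families $y=(y_\gamma)_{\gamma\in\Gamma}$, $y_\gamma\in E_\gamma$, under the norm
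$$\|y\|^2=\sum_{m\ge1}|y|_m^2,\qquad |y|_m^2=c_m\sup_{|F|\le n_m}\ \sum_{\gamma\in F}\|\pi_\gamma q_my_\gamma\|^2 .$$
For $x\in E$, let $j_\gamma x\in Y$ have $\pi_\gamma x$ at the coordinate $\gamma$ and zeros elsewhere. Unless stated otherwise, $\gamma\to\infty$ refers to the cofinite filter on $\Gamma$.

\begin{lemma}\label{basic}
(a) The coordinates form a $1$-unconditional decomposition of $Y$, and $\frac14\|\pi_\gamma x\|\le\|j_\gamma x\|\le3\|\pi_\gamma x\|$. Disjointly supported vectors satisfy $\|\sum y^i\|^2\le\sum\|y^i\|^2$. In particular $j_\gamma x\to0$ weakly.\\
(b) For a bounded family $(h_\gamma)$ in $H$, the multiplier $y\mapsto(\pi_\gamma(h_\gamma y_\gamma))_\gamma$ has norm at most $2\sup\|h_\gamma\|$. Multipliers compose by multiplying the families.\\
(c) There are numbers $b_m=o(a_m)$ such that, whenever $|F|=n_m$ and $x\in E$,
$$\Big\|\sum_{\gamma\in F}\pm j_\gamma x\Big\|^2\le a_m\|q_mx\|^2+b_m\|x\|^2 .$$
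(d) If $\Gamma=\N$, then $Y$ is reflexive.
\end{lemma}
\begin{proof}
Part (a) is read off from the norm, using $m=1,2$ for the lower estimate. Part (b) follows from (\ref{module}) and Lemma \ref{algebra}(a). In (c) the left side is at most $\sum_lc_l\min(n_l,n_m)\|q_lx\|^2$, so we can take
$$b_m=4\sum_{l<m}a_l+4n_m\sum_{l>m}c_l\le8a_{m-1}+8\cdot2^{-2m^2-m}.$$

For (d), the finite dimensional decomposition $(E_\gamma)$ is shrinking by (a). Suppose that the partial sums of $(y_\gamma)$ are bounded, so that $\sum|y|_m^2<\infty$. Since $a_m\to\infty$, the seminorms with $m\equiv1,2\pmod4$ force $\|y_\gamma\|\to0$. Hence the tails of $y$ tend to $0$ in each $|\cdot|_m$, and then in norm by dominated convergence. So the decomposition is also boundedly complete.
\end{proof}

\begin{lemma}\label{hump}
Let $1\le r<\infty$, let $S$ be an operator from $Y$ into an $\ell_r$-sum $(\sum Z_k)_r$, and let $x\in E$. If each component of $Sj_\gamma x$ tends to $0$ in norm as $\gamma\to\infty$, then $\|Sj_\gamma x\|\to0$.
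\end{lemma}
\begin{proof}
Otherwise, along some sequence of distinct indices, the vectors $Sj_\gamma x$ are a summable perturbation of a seminormalized, disjointly supported sequence. The sum of the first $n_m$ of them then has norm at least $c\,n_m^{1/r}$ for large $m$, where $c>0$. By Lemma \ref{basic}(c), this norm is $O(a_m^{1/2})=O(n_m^{1/(2m)})$, a contradiction.
\end{proof}

Let $T_0\in\op(Y)$ be the multiplier with $h_\gamma=z$ for all $\gamma$, so that $T_0j_\gamma x=j_\gamma(zx)$. For $S\in\op(Y)$ define $S_{\delta\gamma}\in\op(E)$ by $S_{\delta\gamma}x=(Sj_\gamma x)_\delta$. Then $\|S_{\delta\gamma}\|\le12\|S\|$. The next lemma is the heart of the construction.

\begin{lemma}\label{rigid}
Let $S\in\op(Y)$.\\
(a) $\|(T_0S-ST_0)j_\gamma x\|\to0$ for every $x\in E$.\\
(b) If $\Gamma=\N$, every weak operator limit of a subsequence of $(S_{\gamma\gamma})$ is multiplication by an element of $H$. If $\Gamma=\omega_2$, then $S_{\gamma\gamma}$ is itself such a multiplication for all but countably many $\gamma$.
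\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{kernel}
\lim_{\gamma\to\infty}\ \sup_\delta\|\pi_\delta q_iS_{\delta\gamma}x\|=0\qquad(x\in\ker q_i,\ 1\le i\le4).
\end{equation}
If not, there are $\eps>0$, distinct $\gamma_1,\gamma_2,\dots$ and indices $\delta_1,\delta_2,\dots$ with $\|\pi_{\delta_n}q_iS_{\delta_n\gamma_n}x\|\ge\eps$. Take $m\equiv i\pmod4$ and put $y=\sum_{n\le n_m}\theta_nj_{\gamma_n}x$, with independent random signs $\theta_n$. Since $q_mx=0$, Lemma \ref{basic}(c) gives $\|y\|^2\le b_m\|x\|^2$. On the other hand, the set $F=\{\delta_n:n\le n_m\}$ has at most $n_m$ elements and $H$ is a Hilbert space, so
$$\mathbb E\,|Sy|_m^2\ge c_m\sum_{\delta\in F}\ \sum_{n\le n_m}\|\pi_\delta q_iS_{\delta\gamma_n}x\|^2\ge a_m\eps^2 .$$
This contradicts $b_m=o(a_m)$ and proves (\ref{kernel}).

Write $S_{\delta\gamma}=\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)$, suppressing the indices. Let $\approx$ mean that the difference tends to $0$ as $\gamma\to\infty$, uniformly in $\delta$. Fix $f\in H$ and apply (\ref{kernel}) in turn to $(f,0)$, $(0,f)$, $(f,f)$ and $(f,zf)$. We get
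\begin{equation}\label{relations}
Cf\approx0,\qquad Bf\approx0,\qquad Af\approx Df,\qquad D(zf)\approx\pi_\delta(zAf).
\end{equation}
As $f$ is arbitrary, it follows that $S_{\delta\gamma}(zx)\approx\pi_\delta(zS_{\delta\gamma}x)$ for each $x\in E$. In other words, the coordinates of $\xi_\gamma=(T_0S-ST_0)j_\gamma x$ tend to $0$ uniformly. Hence $|\xi_\gamma|_m\to0$ for every $m$. The space $Y$ embeds isometrically in the $\ell_2$-sum of the Banach spaces determined by the seminorms $|\cdot|_m$, so Lemma \ref{hump} gives (a).

If $\Gamma=\N$, then $\pi_\gamma\to I$ strongly. By (\ref{relations}), a weak operator limit of a subsequence of $(S_{\gamma\gamma})$ has the form $s\oplus s$ with $s(zf)=z\,s(f)$. If $\Gamma=\omega_2$, then, $H$ being separable, the relations (\ref{relations}) are equalities for all $f$ once $\gamma$ is outside a countable set. In both cases Lemma \ref{algebra}(c) gives (b).
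\end{proof}

From now on,
$$X=\sumY,\qquad T=T_0\oplus T_0\oplus\cdots .$$

\begin{proposition}\label{central}
There is an ideal $J$ in $\op(X)$ such that $T+J$ is central in $\op(X)/J$ and $\|T^m+J\|\ge1/\sqrt{m!}$ for all $m\ge0$.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be the cofinite filter if $\Gamma=\N$, and the cocountable filter if $\Gamma=\omega_2$. Consider the closed subspace
$$\mathcal N=\Big\{S\in\op(Y,X):\ \lim_{\mathcal F}\|P_kSj_\gamma x\|=0\text{ for all }k\ge0,\ x\in E\Big\}.$$
We claim that $WS\in\mathcal N$ whenever $S\in\mathcal N$ and $W\in\op(X)$.

\noindent\textbf{Case I.} $1\le p<\infty$. By Lemma \ref{hump}, $\|Sj_\gamma x\|\to0$.

\noindent\textbf{Case II.} $p=\infty$. Here $Sj_\gamma x=0$ for all but countably many $\gamma$.

\noindent\textbf{Case III.} $p=0$. Suppose that $\|P_kWSj_\gamma x\|\ge\eps$ for infinitely many $\gamma$. Then a subsequence of the corresponding vectors $Sj_\gamma x$ is equivalent to the unit vector basis of $c_0$. This is impossible, because every operator from $c_0$ into the reflexive space $Y$ is compact.

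By the claim, $J=\{W\in\op(X):WS\in\mathcal N\text{ for all }S\in\op(Y,X)\}$ is closed, linear and stable under multiplication on both sides. Lemma \ref{rigid}(a), applied to each component of $S$, shows that $TS-ST_0\in\mathcal N$ for all $S\in\op(Y,X)$. Hence, for $W\in\op(X)$,
$$[T,W]S=\big(T(WS)-(WS)T_0\big)-W(TS-ST_0)\in\mathcal N .$$
So $[T,W]\in J$.

Finally, $\|j_\gamma(0,g)\|=\kappa\|\pi_\gamma g\|$ with a constant $\kappa>0$ independent of $\gamma$ and $g$. Identify $Y$ with the summand $P_0X$. For $W\in J$,
$$\kappa\|T^m+W\|\ge\lim_{\mathcal F}\|P_0(T^m+W)j_\gamma(0,1)\|=\kappa\|z^m\|=\frac{\kappa}{\sqrt{m!}} .$$
The case $m=0$ shows that $J$ is proper.
\end{proof}

It remains to see that $\op(X)$ has a largest ideal. For $p\ne\infty$ we use a gliding hump argument, as in \cite{CKL}. For $p=\infty$ we use free sets, as is done for uncountable sums in \cite{AK}.

\begin{proposition}\label{pfp}
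The space $X$ has the PFP.
\end{proposition}
\begin{proof}
Let $S\in\op(X)$, and let $S^k\in\op(Y)$ be its compression to the $k$-th summand.

\noindent\textbf{Case I.} $p\ne\infty$. By Lemma \ref{rigid}(b), there are infinite sets $A_k\subset\N$ along which $S^k_{\gamma\gamma}$ converges in the weak operator topology to multiplication by some $h_k\in H$, with $\|h_k\|\le12\|S\|$. Replacing $S$ by $I-S$ changes $h_k$ to $1-h_k$. After doing so if necessary, and compressing to an infinite set of summands, we may assume that $|h_k(0)|\ge1/2$ for all $k$. Let $D$ act on the $k$-th summand as the multiplier by $h_k$. By Lemmas \ref{algebra}(b) and \ref{basic}(b), $D$ is invertible.

Given injections $\phi_k\colon\N\to A_k$ with $\phi_k(n)\ge n$, let $U_k\in\op(Y)$ move the coordinate $n$ to the coordinate $\phi_k(n)$, using the inclusion $E_n\subset E_{\phi_k(n)}$. Let $(V_ky)_n=\pi_ny_{\phi_k(n)}$. By (\ref{module}), $\|V_k\|\le1$. For $y_n\in E_n$ we have $\|(I-\pi_n)q_my_n\|\le2^{-n}\|y_n\|$, since only the term of degree $4^n$ in the product with $z$ contributes. Therefore
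$$\|U_ky\|^2\le\|y\|^2+\sum_mc_m\sum_n4^{-n}\|y_n\|^2\le12\|y\|^2 .$$
So $U=\bigoplus U_k$ and $V=\bigoplus V_k$ are bounded on $X$.

Enumerate the pairs $(k,n)$ and choose the values $\phi_k(n)$ one at a time. The entries of $VSU$ are maps between the finite dimensional spaces $E_n$. As $\phi_k(n)\to\infty$ in $A_k$, the diagonal entry at $(k,n)$ converges in norm to the corresponding entry of $D$. The entries between $(k,n)$ and an earlier pair tend to $0$. In one direction this is because $j_\gamma x\to0$ weakly, and in the other because the coordinates of a fixed vector of $Y$ tend to $0$. We can thus make the sum of the norms of all entries of $VSU-D$ as small as we please. Finitely supported vectors are dense in $X$, so we can arrange that $\|VSU-D\|<\|D^{-1}\|^{-1}$. Then $VSU$ is invertible.

\noindent\textbf{Case II.} $p=\infty$. For $C\subset\Gamma$, let $R_C$ be the projection on $X$ which restricts every summand to $C$. Each $\xi\in X$ is supported on a countable subset of $\Gamma$. Each $\varphi\in X^*$ also satisfies $\varphi=\varphi R_C$ for some countable $C$. Otherwise we could choose $\omega_1$ unit vectors, with disjoint supports in $\Gamma$, on which $\varphi$ is positive. Infinitely many of the values would exceed some $\eps>0$, whereas a sum of $n$ of these vectors has norm at most $\sqrt n$.

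Since $E$ is separable, there are countable sets $C(\gamma)$ such that all the coordinates $(S\xi)_{k,\gamma}$, $k\ge0$, depend only on $R_{C(\gamma)}\xi$. We now use the free set theorem (\cite{H}): if $C(\gamma)$ is countable for each $\gamma<\omega_2$, then there is $A\subset\omega_2$ of cardinality $\aleph_2$ with $\delta\notin C(\gamma)$ for all distinct $\gamma,\delta\in A$. By Lemma \ref{rigid}(b), after deleting countably many points of $A$, each $S^k_{\gamma\gamma}$ with $\gamma\in A$ is multiplication by some $h_{k,\gamma}\in H$, with $\|h_{k,\gamma}\|\le12\|S\|$.

Replacing $S$ by $I-S$ if necessary, we find an infinite set $M$ of indices $k$ and disjoint sets $A_k\subset A$ of cardinality $\aleph_2$ such that $|h_{k,\gamma}(0)|\ge1/2$ for $k\in M$ and $\gamma\in A_k$. Let $X'$ consist of the vectors supported on these pairs $(k,\gamma)$. It is $1$-complemented and isometric to $X$. If $\xi\in X'$ and $\gamma\in A_k$, then $R_{C(\gamma)}\xi$ involves no coordinate of $\xi$ other than $(k,\gamma)$. Hence $(S\xi)_{k,\gamma}=h_{k,\gamma}\xi_{k,\gamma}$. The compression of $S$ to $X'$ is therefore invertible, by Lemmas \ref{algebra}(b) and \ref{basic}(b).
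\end{proof}

Putting the pieces together, we obtain the main result.

\begin{theorem}\label{main}
Let $1\le p\le\infty$ or $p=0$. There is a Banach space $X$, isometric to $\sumX$, such that $\MX$ is the largest ideal in $\op(X)$ and contains a quasinilpotent operator $T$ which is not a commutator. The space is separable if $p\ne\infty$ and reflexive if $1<p<\infty$.
\end{theorem}
\begin{proof}
Take $X$ and $T$ as above. The statements about $X$ follow from its definition, Lemma \ref{basic}(d) and Proposition \ref{pfp}. By Lemma \ref{basic}(b), $\|T^m\|\le2/\sqrt{m!}$, so $T$ is quasinilpotent. If the identity factored through $T$, the central element $T+J$ would be both invertible and quasinilpotent in $\op(X)/J$. Hence $T\in\MX$.

If $T=[A,B]$, then Lemma \ref{KS} and Proposition \ref{central} give
$$\sqrt{m!}\le m!\,\|T^m+J\|\le(2\|A\|\|B\|)^m$$
for all $m$, which is false.
\end{proof}

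\section{Remarks and problems}
In Theorem \ref{main}, the operator $T-\lambda I$ is invertible for every $\lambda\ne0$. So $T$ is not of the form $\lambda I+K$ with $\lambda\neq0$ and $K$ in any ideal. Since $X$ satisfies (B) by Theorem \ref{partB}, it is exactly assertion (A) that fails.

The space $X$ has the PFP but not the uniform PFP. Indeed, put $t=T+J$. If $V(I-\lambda T)U=I$, then $\|(1-\lambda t)^{-1}\|\le\|U\|\|V\|$, because $t$ is central. The function $\lambda\mapsto(1-\lambda t)^{-1}$ is entire and nonconstant, and so it is unbounded. This suggests a corrected form of the conjecture, which we have proved only for the sums in Theorem \ref{findim}.

\medskip\noindent
\textbf{Problem 1.} Suppose that $X$ has a Pe\l czy\'nski decomposition and the uniform PFP. Is every operator in $\MX$ a commutator?

\medskip\noindent
The proof of Theorem \ref{partB} factors the identity through a single operator outside the ideal, so it leaves the following open.

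\medskip\noindent
\textbf{Problem 2.} Suppose that $X$ has a Pe\l czy\'nski decomposition and that $\op(X)$ has a largest ideal, not assumed to be $\MX$. Must (B) hold?

\begin{thebibliography}{99}
\bibitem{AK} A. Acuaviva and T. Kania, \emph{Primariness and the primary factorisation property}, arXiv:2605.21711.
\bibitem{AB} D. E. Alspach and Y. Benyamini, \emph{Primariness of spaces of continuous functions on ordinals}, Israel J. Math. 27 (1977).
\bibitem{AS} J. H. Anderson and J. G. Stampfli, \emph{Commutators and compressions}, Israel J. Math. 10 (1971).
\bibitem{A1} C. Apostol, \emph{Commutators on $\ell_p$-spaces}, Rev. Roumaine Math. Pures Appl. 17 (1972).
\bibitem{A2} C. Apostol, \emph{Commutators on $c_0$-spaces and on $\ell_\infty$-spaces}, Rev. Roumaine Math. Pures Appl. 18 (1973).
\bibitem{AF} A. Arias and J. D. Farmer, \emph{On the structure of tensor products of $\ell_p$-spaces}, Pacific J. Math. 175 (1996).
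\bibitem{Bl} G. Blower, \emph{The Banach space $B(\ell^2)$ is primary}, Bull. London Math. Soc. 22 (1990).
\bibitem{Br} S. Brenner, \emph{Endomorphism algebras of vector spaces with distinguished sets of subspaces}, J. Algebra 6 (1967).
\bibitem{BP} A. Brown and C. Pearcy, \emph{Structure of commutators of operators}, Ann. of Math. 82 (1965).
\bibitem{CKL} P. G. Casazza, C. A. Kottman and B.-L. Lin, \emph{On some classes of primary Banach spaces}, Canad. J. Math. 29 (1977).
\bibitem{CJZ} D. Chen, W. B. Johnson and B. Zheng, \emph{Commutators on $(\sum\ell_q)_p$}, Studia Math. 206 (2011).
\bibitem{D} D. Dosev, \emph{Commutators on $\ell_1$}, J. Funct. Anal. 256 (2009).
\bibitem{D2} D. Dosev, \emph{On a class of operators on $C(K)$}, lecture at BIRS workshop 12w5019, Banff, 2012.
\bibitem{DJ} D. Dosev and W. B. Johnson, \emph{Commutators on $\ell_\infty$}, Bull. London Math. Soc. 42 (2010), 155--169.
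\bibitem{DJS} D. Dosev, W. B. Johnson and G. Schechtman, \emph{Commutators on $L_p$, $1\le p<\infty$}, J. Amer. Math. Soc. 26 (2013).
\bibitem{H} A. Hajnal, \emph{Proof of a conjecture of S. Ruziewicz}, Fund. Math. 50 (1961).
\bibitem{HSY} J. Huang, F. Sukochev and Z. Yu, \emph{Arazy-type decomposition theorem for bounded linear operators and commutators on the trace class}, arXiv:2602.09579.
\bibitem{K} D. C. Kleinecke, \emph{On operator commutators}, Proc. Amer. Math. Soc. 8 (1957).
\bibitem{R} H. P. Rosenthal, \emph{The Banach spaces $C(K)$}, Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003.
\bibitem{S} F. V. Shirokov, \emph{Proof of a conjecture of Kaplansky}, Uspekhi Mat. Nauk 11 (1956).
\bibitem{T} M. Tarbard, \emph{Hereditarily indecomposable, separable $\mathcal L_\infty$ Banach spaces with $\ell_1$ dual having few but not very few operators}, J. London Math. Soc. 85 (2012).
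\bibitem{W} A. Wintner, \emph{The unboundedness of quantum-mechanical matrices}, Phys. Rev. 71 (1947).
\bibitem{Z} B. Zheng, \emph{Commutators on $(\sum\ell_q)_{\ell_1}$}, J. Math. Anal. Appl. 413 (2014).
\end{thebibliography}
\end{document}
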